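\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\op}{o_{\scriptscriptstyle\mathbb{P}}}

\title{Congestion of shortest-path routing in scale-free random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When all pairs of vertices in a network exchange one unit of traffic along shortest paths, some edges carry far more than others. We determine the growth exponent of the largest edge load in rank-1 random graphs with degree exponent $\tau\in(2,3)$. The exponent depends on how ties between shortest paths are broken. With $\delta=(\tau-2)(3-\tau)/(\tau-1)$, it equals $2-2\delta$ for the best choice of shortest paths, $2-\delta$ when all shortest paths are used equally, and $2$ for the worst choice. We also find how much detours help: when paths may use $k$ extra edges, the optimal exponent is $1+(2(\tau-2)/(3-\tau)+o(1))/k$ for large $k$. The proofs identify the degrees of the vertices along the paths that create the congestion.
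\end{abstract}

\section{Introduction}

The degrees in the Internet have been reported to follow a power law with exponent $\tau\in(2,3)$~\cite{FFF}. Random graphs with such degrees are ultra-small: typical distances in a graph on $n$ vertices are of order $\log\log n$~\cite{CL,NR}. These short connections are supplied by a few vertices of very high degree, so that short paths overlap heavily.

The overlap is measured by sending one unit of traffic between every pair of vertices and recording the largest load on an edge, called the \emph{congestion}. Gkantsidis, Mihail and Saberi~\cite{GMS} proved that random graphs with prescribed power-law degrees admit routings with congestion $O(n\log^2n)$, if the paths are unrestricted. Akella, Chawla, Kannan and Seshan~\cite{ACKS} asked how the congestion scales when traffic follows \emph{shortest} paths. From a combination of analysis and simulation they concluded that it is $n^{1+\Omega(1)}$. In our notation their estimate is a lower bound of order $n^{1+1/(\tau-1)}$. Loads on vertices~\cite{GKK} and routing rules that avoid hubs~\cite{YZHFW} have also been studied numerically. To our knowledge, the true exponent of the shortest-path congestion has remained open, and so has the behavior between the two extremes of shortest and unrestricted paths.

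We determine this exponent for rank-1 random graphs. We find that the rule for choosing between equally short paths changes the congestion by a power of $n$, and that the exponent is not monotone in $\tau$. We then obtain the asymptotic trade-off between the congestion and the length of the permitted detours.

\paragraph{The model.}
Fix $\tau\in(2,3)$ and $\kappa\geq1$. Give vertex $v\in[n]=\{1,\dots,n\}$ the weight $w_v=(n/v)^{1/(\tau-1)}$. In the random graph $G$, the pairs $uv$ are edges independently, with probabilities satisfying
\begin{equation}\label{eq:model}
1-\me^{-w_uw_v/(\kappa n)}\leq p_{uv}\leq \kappa w_uw_v/n .
\end{equation}
This includes the Chung--Lu model~\cite{CL} and the Norros--Reittu model~\cite{NR} with any constant average degree. We abbreviate
\begin{equation}
q=\tau-2\in(0,1),\qquad \Delta=w_1,\qquad\text{so that}\qquad n=\Delta^{1+q}.
\end{equation}

\paragraph{Routings and congestion.}
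Let $d(s,t)$ be the graph distance, and $\sigma(s,t)$ the number of shortest paths from $s$ to $t$. A \emph{routing} assigns to each pair $\{s,t\}$ in a common component a probability distribution on the paths between them. The \emph{load} of an edge is the sum over all pairs of the probability that the path uses this edge, and the congestion is the largest load. A routing has \emph{detour} at most $k$ if it only uses $s$--$t$ paths of length at most $d(s,t)+k$.

We write $\Gamma_n(k)$ for the smallest congestion of a routing with detour at most $k$, and $\Gamma_n^{\max}$ for the largest congestion of a routing with detour $0$. The \emph{uniform routing} gives all shortest $s$--$t$ paths the same probability. Its congestion $\Gamma_n^{\rm unif}$ is the largest edge betweenness~\cite{GN} in $G$.

\paragraph{Paper outline.}
Section~\ref{sec:main} contains the results. Section~\ref{sec:overview} explains the strategy and states two lemmas on neighborhoods in $G$. The lower and upper bounds for shortest paths are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}, and the result on detours in Section~\ref{sec:detour}. The two lemmas are proved in Section~\ref{sec:lemmas}.

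\paragraph{Notation.}
An event holds w.h.p.\ if its probability tends to one, and $\op(1)$ denotes a term that tends to zero in probability. The positive constants $c,C$ may change from line to line, and depend only on $\tau$, $\kappa$ and other parameters declared fixed. We set $\Lambda=(\log n)^2$, and write
\[
f\lesssim g\qquad\text{when}\qquad f\leq \me^{C(\log\log n)^2}g .
\]
All inequalities are meant for large $n$. For a vertex set $S$ we let $w(S)=\sum_{v\in S}w_v$.

\section{Main results}\label{sec:main}

Two effects compete on an edge between two hubs. Sources that approach a hub through other vertices of high degree are numerous. However, these vertices also offer them other routes of the same length. Sources that approach through vertices of low degree have no alternative, but there are fewer of them.

\subsection{An optimization problem}
The following informal calculation explains the exponents. It is not used in the proofs. Consider a shortest path from $s$ to $t$ through the edge $\{1,2\}$. Suppose that the vertices just before and after this edge have weights $\Delta^x$ and $\Delta^y$, with $x,y\in[0,q]$. There are about $\Delta^{2+x+y}$ such pairs $\{s,t\}$, and each of them has about $\Delta^{\phi(x,y)}$ shortest paths, where
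\[
\phi(x,y)=\max\{0,\,x-q^2,\,y-q^2\}.
\]
The pairs that must use the edge, the load under the uniform routing, and the pairs that may use the edge therefore correspond to
\begin{align*}
\max\{2+x+y\colon \phi(x,y)=0\}&=2+2q^2,\\
\max\{2+x+y-\phi(x,y)\}&=2+q+q^2,\\
\max\{2+x+y\}&=2+2q .
\end{align*}
In terms of $n$,
\begin{equation}\label{eq:delta}
\Delta^{2+2q^2}=n^{2-2\delta},\quad \Delta^{2+q+q^2}=n^{2-\delta},\quad \Delta^{2+2q}=n^2,
\qquad \delta=\frac{(\tau-2)(3-\tau)}{\tau-1}.
\end{equation}

\subsection{Shortest-path routings}
Our first theorem confirms these values, and shows that no other edge produces a larger exponent.

\begin{theorem}[Shortest-path congestion]\label{thm:shortest}
For every $\tau\in(2,3)$,
\begin{enumerate}[\upshape(i)]
\item $\Gamma_n(0)=n^{2-2\delta+\op(1)}$;
\item $\Gamma_n^{\rm unif}=n^{2-\delta+\op(1)}$;
\item $\Gamma_n^{\max}=n^{2+\op(1)}$.
\end{enumerate}
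In each case the lower bound holds for the load of the edge $\{1,2\}$.
\end{theorem}

The exponent in (ii) exceeds $1+1/(\tau-1)$ by $(\tau-2)^2/(\tau-1)$. The exponent in (i) is smaller than $1+1/(\tau-1)$ exactly when $\tau<5/2$. Both exponents tend to $2$ at the two ends of the interval $(2,3)$. They are smallest at $\tau=1+\sqrt2$, where they equal $4\sqrt2-4\approx1.657$ in (i) and $2\sqrt2-1\approx1.828$ in (ii).

\subsection{Routings with detours}
Our second theorem describes how the congestion decreases when longer paths are admitted.

\begin{theorem}[Detours against congestion]\label{thm:detour}
Let $k=k_n$ be integers with $k\to\infty$ and $k=o(\log n/(\log\log n)^2)$. Then
\[
\log\frac{\Gamma_n(k)}{n}=\Big(\frac{2(\tau-2)}{3-\tau}+\op(1)\Big)\frac{\log n}{k}.
\]
\end{theorem}

For instance, detours of the same order $\log\log n$ as the typical distance give congestion $n\exp(\Theta(\log n/\log\log n))$. This exceeds $n(\log n)^C$ for every $C$, so the near-linear congestion of~\cite{GMS} is out of reach for such routings.

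\subsection{Discussion and outlook}

\paragraph{Random weights.}
Both theorems also hold when the weights in~\eqref{eq:model} are i.i.d., bounded away from zero, and have tail $\Theta(x^{1-\tau})$, with the vertices labeled by decreasing weight. Indeed, the $v$th smallest of $n$ uniform variables can be represented as $S_v/S_{n+1}$, where $S_v$ is a sum of $v$ standard exponentials. Both $\sup_vS_v/v$ and $\sup_vv/S_v$ are almost surely finite. So with probability at least $1-\varepsilon$, all ordered weights are within a factor $C(\varepsilon)$ of $w_v$. Conditionally on such weights,~\eqref{eq:model} holds for the weights $w_v$ with a larger $\kappa$.

\paragraph{Single paths.}
Splitting traffic is not essential. If each pair independently samples one path from its distribution, the Chernoff bound shows that w.h.p.\ every load changes by at most a factor $2$ and an additive term $\Lambda$.

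\paragraph{Parallel edges.}
Akella et al.~\cite{ACKS} suggest relieving congestion by parallel edges. Suppose that each edge $uv$ is replaced by $\lceil w_u+w_v\rceil$ copies that share its load. By Theorem~\ref{thm:shortest}(ii), each copy of $\{1,2\}$ still carries $n^{1+(\tau-2)^2/(\tau-1)+\op(1)}$. This is superlinear, although at $\tau=2.2$ the exponent is only about $1.03$.

\paragraph{Open cases.}
We do not determine the exponent of $\Gamma_n(k)$ for fixed $k\geq1$. Our proofs use independence of the edges, so the configuration model and preferential attachment graphs are not covered.

\section{Overview of the proofs}\label{sec:overview}

For $1\leq D\leq\Delta$, the \emph{class} $\cC(D)=\{v\colon D\leq w_v<2D\}$ is an interval of integers. Exactly $\lfloor nD^{-1-q}\rfloor$ vertices have weight at least $D$, so
\begin{equation}\label{eq:class}
\tfrac14nD^{-1-q}\leq|\cC(D)|\leq nD^{-1-q}.
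\end{equation}
Summing over classes, and using $w_v^{1+q}=n/v$ for the last bound, we get for all $H>0$
\begin{equation}\label{eq:sums}
\sum_vw_v\leq Cn,\quad \sum_{w_v>H}w_v\leq CnH^{-q},\quad \sum_{w_v\leq H}w_v^2\leq CnH^{1-q},\quad \sum_vw_v^{1+q}\leq Cn\log n .
\end{equation}

For the lower bounds in Theorem~\ref{thm:shortest}, we count paths of a fixed length whose vertices have prescribed polynomial weights. Counting subgraphs by the degree exponents of their vertices, and optimizing these exponents, is a technique of van der Hofstad, van Leeuwaarden and Stegehuis~\cite{HLS}. Here we must also show that the paths are shortest, and count their competitors.

The upper bounds must hold for all edges at once, and no pair can be discarded as atypical: in Theorem~\ref{thm:shortest}(i) the congestion is caused by a vanishing fraction of the pairs. We therefore use estimates that hold simultaneously for all vertices. Let $B_i(s)$ be the ball of radius $i$ around $s$, and set
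\[
V_i(s)=w(B_i(s)),\qquad W_i(s)=\max_{v\in B_i(s)}w_v,\qquad V_{-1}(s)=W_{-1}(s)=1.
\]

\begin{lemma}[Growth of balls]\label{lem:balls}
W.h.p., the following hold for all $s\in[n]$, $i\geq0$ and $D\in[1,\Delta]$:
\begin{enumerate}[\upshape(i)]
\item every interval $U\subseteq\cC(D)$ satisfies $|U\cap B_{i+1}(s)|\geq c|U|\min\{V_i(s)D/n,1\}-\Lambda$;
\item $s$ has at most $Cw_sD^{-q}+\Lambda$ neighbors in $\cC(D)$;
\item $s$ is adjacent to every $v\neq s$ with $w_sw_v\geq\Lambda n$.
\end{enumerate}
\end{lemma}

By~\eqref{eq:class}, part (i) gives
\begin{equation}\label{eq:hit}
|\cC(D)\cap B_{i+1}(s)|\geq c\min\{V_i(s),n/D\}D^{-q}-\Lambda ,
\end{equation}
which is trivially true for $i=-1$ as well. The class with $D=2W_{i+1}(s)$ does not meet $B_{i+1}(s)$, and $nD^{-1-q}\gg\Lambda$ for $D\leq2\Delta/\Lambda^2$. Hence
\begin{equation}\label{eq:growth}
W_{i+1}(s)\leq\Delta/\Lambda^2\quad\Longrightarrow\quad W_i(s)\leq V_i(s)\leq\Lambda^2W_{i+1}(s)^q .
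\end{equation}
This is a uniform version of the doubly exponential growth used in~\cite{CL,NR}. The next lemma looks in the opposite direction. It bounds the number of sources that reach a given vertex before they meet a large weight.

\begin{lemma}[Counting sources]\label{lem:sources}
W.h.p., for all $a\in[n]$ and $1\leq X\leq\Delta/\Lambda^2$,
\begin{equation}\label{eq:sources}
\sum_{s\colon W_{d(s,a)-1}(s)\leq X}\sigma(s,a)\lesssim X(w_a+X^q),
\end{equation}
where $s$ ranges over the component of $a$.
\end{lemma}

As a consequence, for all $a$ and $H\geq1$,
\begin{equation}\label{eq:sources2}
\big|\{s\colon d(s,a)<\infty,\ W_{d(s,a)}(s)\leq H\}\big|\lesssim H^{1+q}.
\end{equation}
For $H>\Delta/\Lambda^2$ this holds because $n\lesssim H^{1+q}$. For smaller $H$ the set is empty unless $w_a\leq H$, and by~\eqref{eq:growth} we can apply~\eqref{eq:sources} with $X=\min\{H,\Lambda^2H^q\}$.

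With these estimates we show that all but at most two edges of any shortest path contribute little to the congestion. The remaining edges are analyzed directly.

We often use the following form of the Chernoff bound. If $Y$ is a sum of independent variables with values in $[0,M]$, then
\begin{equation}\label{eq:chernoff}
\prob\big(\tfrac12\expec Y-\Lambda M\leq Y\leq2\expec Y+\Lambda M\big)\geq1-2\me^{-c\Lambda}.
\end{equation}
This permits a union bound over polynomially many such sums.

\section{The heaviest edge: lower bounds in Theorem~\ref{thm:shortest}}\label{sec:lower}

\begin{proposition}[Shortest paths through $\{1,2\}$]\label{prop:lower}
Fix $x\in(0,q)$ and $\varepsilon>0$. W.h.p., there are at least $\Delta^{2+2x-\varepsilon}$ pairs $\{s,t\}$ that have a shortest path through the edge $\{1,2\}$ and satisfy
\begin{equation}\label{eq:fewpaths}
\sigma(s,t)\leq1+\Delta^{x-q^2+\varepsilon}.
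\end{equation}
\end{proposition}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:shortest}]
Let $\varepsilon$ be small. For $x=q^2-2\varepsilon$, inequality~\eqref{eq:fewpaths} forces $\sigma(s,t)=1$. Every routing with detour $0$ thus puts load at least $\Delta^{2+2q^2-5\varepsilon}$ on $\{1,2\}$. For $x=q-\varepsilon$ we obtain $\Delta^{2+2q-3\varepsilon}$ pairs that can all be routed through $\{1,2\}$. The uniform routing sends at least a fraction $\Delta^{q^2-q}/2$ of their traffic through this edge. The three lower bounds follow from~\eqref{eq:delta}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Put $X=\Delta^x$, $\rho=X\Delta/n=\Delta^{x-q}$ and $D_j=X^{q^{j-1}}$. Fix $\ell\geq2$ so large that $D_\ell^{2+2q}\leq\Delta^{\varepsilon/2}$. The classes $\cC(D_1),\dots,\cC(D_\ell)$ are disjoint and do not contain $1$ or $2$. Split each into a left and a right half. A \emph{template} is a sequence
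\[
s=z_\ell,\dots,z_1,\ 1,\ 2,\ z_1',\dots,z_\ell'=t,
\]
with $z_j$ in the left half and $z_j'$ in the right half of $\cC(D_j)$. It is \emph{present} if it is a path in $G$. A present template is \emph{bad} if it is not a shortest path or if~\eqref{eq:fewpaths} fails. Let
\[
P=(\rho nD_\ell^{-1-q})^2\geq\Delta^{2+2x-\varepsilon/2}.
\]

\emph{Step 1: w.h.p.\ at least $cP$ pairs are joined by a present template.}
The edge $\{1,2\}$ is present w.h.p. Let $U_0=\{1\}$, and let $U_j$ consist of the vertices in the left half of $\cC(D_j)$ with a neighbor in $U_{j-1}$. We claim that w.h.p.\ $|U_j|\geq c\rho nD_j^{-1-q}$ for $j\in[\ell]$. We have $w(U_0)D_1=\rho n$. For $j\geq2$, the claim for $j-1$ gives $w(U_{j-1})D_j\geq c\rho n$, because $D_j=D_{j-1}^q$. By~\eqref{eq:model}, given $U_{j-1}$, the candidates join $U_j$ independently with probability at least $c\rho$. Since $\rho nD_j^{-1-q}\geq\Delta X^{-q}\gg\Lambda$, the claim follows from~\eqref{eq:chernoff}. The same argument applies from vertex $2$ with the right halves, since $w_2\geq\Delta/2$.

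\emph{Step 2: the expected number of present templates is at most $CP$.}
By~\eqref{eq:model} and~\eqref{eq:class}, this expectation is at most
\[
C\bigg(\frac{\Delta D_1}{n}\prod_{j=1}^{\ell-1}\frac{|\cC(D_j)|D_jD_{j+1}}{n}\cdot|\cC(D_\ell)|\bigg)^2\leq CP .
\]
By the Markov inequality, it now suffices to show that a template, conditioned to be present, is bad with probability $o(1)$, uniformly over the templates.

\emph{Step 3: a present template is w.h.p.\ a shortest path.}
Condition on a template being present. All other pairs remain independent. Let $F_i$ be the set of vertices at distance $i$ from $\{s,t\}$. In round $i=0,\dots,\ell-1$ we reveal the remaining pairs with an endpoint in $F_i$, and so discover $F_{i+1}$. Define $Z_0=4D_\ell$ and $Z_{i+1}=\Lambda Z_i^{1/q}$. Then $w(F_0)\leq Z_0$, and $4D_{\ell-i}\leq Z_i\lesssim D_{\ell-i}\leq X$ for $i\leq\ell-1$. Round $i$ \emph{succeeds} if
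\begin{enumerate}[(a)]
\item no edge outside the template joins $F_i$ to itself or to an undiscovered template vertex;
\item no undiscovered vertex outside the template has two neighbors in $F_i$;
\item $w(F_{i+1})\leq Z_{i+1}$, in case $i\leq\ell-2$.
\end{enumerate}
Suppose that the earlier rounds succeeded. Then (a) fails with probability at most $CZ_i\Delta/n\lesssim\rho$. By~\eqref{eq:sums}, (b) fails with probability at most
\[
\sum_v(\kappa Z_iw_v/n)^2\leq CZ_i^2\Delta^{1-q}/n\lesssim\rho^2 .
\]
For (c), let $H=Z_{i+1}/2$. Under (a), the set $F_{i+1}$ contains two template vertices, of total weight at most $4D_{\ell-i-1}\leq H$. Its other vertices have total weight above $H$ with probability at most
\[
\sum_{w_v>H}\frac{\kappa Z_iw_v}{n}+\frac1H\sum_{w_v\leq H}\frac{\kappa Z_iw_v^2}{n}\leq CZ_iH^{-q}\leq C\Lambda^{-q}.
\]
Hence w.h.p.\ all rounds succeed. The edges that meet $F_0\cup\dots\cup F_{\ell-1}$ then form two disjoint trees of depth $\ell$, rooted at $s$ and $t$. Therefore $d(s,t)=2\ell+1$, and $\sigma(s,t)$ is at most the number of edges inside $F_\ell$.

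\emph{Step 4: counting the competitors.}
Condition on the first $\ell-1$ rounds, assumed successful. An undiscovered vertex $a$ outside the template joins $F_\ell$ with probability at most $\kappa Z_{\ell-1}w_a/n$. These events are independent of each other and of the pairs of undiscovered vertices. Moreover $p_{ab}\leq\kappa(w_aw_b/n)^q$. By~\eqref{eq:sums}, the expected number of edges inside $F_\ell$ other than $\{1,2\}$ is
\[
\lesssim\sum_{a,b}\frac{Xw_a}{n}\frac{Xw_b}{n}\Big(\frac{w_aw_b}{n}\Big)^q+\sum_a\frac{Xw_a}{n}\Big(\frac{w_a\Delta}{n}\Big)^q
\lesssim\frac{X^2}{n^q}+\frac{X\Delta^q}{n^q}\leq2\Delta^{x-q^2}.
\]
The Markov inequality shows that~\eqref{eq:fewpaths} holds w.h.p. All bounds are uniform over the templates.
\end{proof}

\section{Gateways: upper bounds in Theorem~\ref{thm:shortest}}\label{sec:upper}

The upper bound in (iii) is trivial. In this section we assume the conclusions of Lemmas~\ref{lem:balls} and~\ref{lem:sources}, and argue deterministically.

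\subsection{Gateways and outer edges}
As in the compact routing scheme of Chen, Sommer, Teng and Wang~\cite{CSTW}, we attach each vertex to a nearest vertex of large weight. Given a threshold $2\leq T\leq\Lambda^3\Delta^q$, let
\[
r(s)=\min\{i\geq0\colon W_i(s)\geq T\},
\]
with $r(s)=\infty$ if there is no such $i$. When $r(s)$ is finite, the \emph{gateway} $g(s)$ is the heaviest vertex of $B_{r(s)}(s)$. It lies at distance $r(s)$ from $s$. We put
\[
A_s=w_{g(s)}\geq T,\qquad X_s=W_{r(s)-1}(s)<T .
\]
The \emph{type} of $s$ is the pair $(X,A)$ of powers of two with $X\leq X_s<2X$ and $A\leq A_s<2A$. There are $O(\Lambda)$ types, so a bound $\lesssim$ for each type, or each pair of types, also holds for the sum.

\begin{lemma}[Gateways]\label{lem:gate}
The following bounds hold uniformly:
\begin{enumerate}[\upshape(i)]
\item $X_s\leq\Lambda^5A_s^q$;
\item a vertex $u$ is the gateway of $\lesssim w_u\min\{T,w_u^q\}\leq w_u^{1+q}$ vertices;
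\item for every $a$, the sum of $\sigma(s,a)$ over all $s$ of type $(X,A)$ with $d(s,a)=r(s)$ is $\lesssim XA$;
\item for every $a$, there are $\lesssim T^{1+q}$ vertices $s$ with $d(s,a)<r(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $A_s\leq\Delta/\Lambda^2$, then (i) follows from~\eqref{eq:growth}. Otherwise it follows from $X_s<\Lambda^3\Delta^q$. For (ii), apply~\eqref{eq:sources} at $u$ with the bound $\min\{T,\Lambda^5w_u^q\}$, and use $w_u\geq T$. For (iii), apply~\eqref{eq:sources} with the bound $2X$. If the sum is nonempty, then $w_a<2A$ and $X\leq A$. Part (iv) follows from~\eqref{eq:sources2} with $H=T$.
\end{proof}

Call an edge \emph{outer} for $\{s,t\}$ if it has an endpoint $a$ with $d(s,a)<r(s)$ or $d(t,a)<r(t)$, and \emph{inner} otherwise. By Lemma~\ref{lem:gate}(iv),
\begin{equation}\label{eq:outer}
\text{every edge is outer for $\lesssim nT^{1+q}$ pairs.}
\end{equation}
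If $d(s,t)\leq r(s)+r(t)$, in particular if one of the radii is infinite, then all edges of all shortest $s$--$t$ paths are outer. The same is true for the edges of shortest paths from $s$ to $g(s)$ and from $t$ to $g(t)$.

For the rest of this section we take $T=\Lambda^3\Delta^q$. In any routing, outer edges then receive load $\lesssim n^{1+q}$. This is small enough, because $(1-q)^2\geq0$ and~\eqref{eq:delta} give
\begin{equation}\label{eq:compare}
n^{1+q}\leq n^{2q}\Delta^{2-2q}=n^{2-2\delta},\qquad n^{1+q}\leq n^{(3+q)/2}\leq n^q\Delta^2=n^{2-\delta}.
\end{equation}
Since $T\Delta\geq\Lambda n$, every gateway is equal or adjacent to vertex $1$. Thus $d(s,t)\leq r(s)+r(t)+2$, and only two kinds of pairs remain. For a gateway $u$ we write
\[
D(u)=\Lambda n/w_u\in[\Lambda\Delta^q,\Delta/\Lambda^2].
\]
By Lemma~\ref{lem:balls}(iii), $u$ is adjacent to all other vertices of $\cC(D(u))$.

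\paragraph{Pairs with one inner edge.}
Let $d(s,t)=r(s)+r(t)+1$, and define
\[
Q_{s,t}=\cC(D(g(t)))\cap B_{r(s)}(s).
\]
Every $a\in Q_{s,t}$ is adjacent to $g(t)$. It therefore has $d(s,a)=r(s)$, and $\{a,g(t)\}$ is the inner edge of a shortest $s$--$t$ path. Since $n/D(g(t))=A_t/\Lambda\geq X_s/\Lambda$, inequality~\eqref{eq:hit} yields
\begin{equation}\label{eq:Q1}
|Q_{s,t}|\geq c\Lambda^{-2}X_s(A_t/n)^q-\Lambda .
\end{equation}

\paragraph{Pairs with two inner edges.}
Let $d(s,t)=r(s)+r(t)+2$, and name the vertices so that $A_t\leq A_s$. The two gateways are distinct and non-adjacent, so
\begin{equation}\label{eq:nonadj}
A_t<D(g(s))\qquad\text{and}\qquad A_t<\sqrt{\Lambda n}.
\end{equation}
The set $Q'_{s,t}=\cC(D(g(s)))\cap B_1(g(t))$ contains neither gateway. It thus consists of common neighbors of the gateways, and each of them is the middle vertex of the two inner edges of a shortest $s$--$t$ path. With $D=D(g(s))$ we have $n/D\geq A_t/\Lambda$ and $A_tD^{-q}\geq T\Delta^{-q}=\Lambda^3$. Hence~\eqref{eq:hit}, applied to $g(t)$ with $i=0$, gives
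\begin{equation}\label{eq:Q2}
|Q'_{s,t}|\gtrsim A_tD^{-q}\gtrsim A_t(A_s/n)^q .
\end{equation}

\subsection{The uniform routing}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:shortest}(ii)]
If an edge $ab$ is traversed from $a$ to $b$ by some shortest path from $s$ to $t$, then this pair contributes $\sigma(s,a)\sigma(t,b)/\sigma(s,t)$ to its load. We bound the inner contributions from vertices $s$ of type $(X,A)$ and $t$ of type $(X',A')$.

For pairs with one inner edge,~\eqref{eq:Q1} and Lemma~\ref{lem:gate}(i) give
\[
\sigma(s,t)\geq\max\{1,|Q_{s,t}|\}\gtrsim X_s(A_t/n)^q\gtrsim XX'/n^q .
\]
By Lemma~\ref{lem:gate}(iii), their contribution to any edge is
\[
\lesssim XA\cdot X'A'\cdot\frac{n^q}{XX'}\leq n^q\Delta^2 .
\]

For pairs with two inner edges, denote these by $az$ and $zb$, where $d(s,a)=r(s)$ and $d(t,b)=r(t)$. By~\eqref{eq:nonadj} and~\eqref{eq:sources2}, a given $b$ occurs for $\lesssim n^{(1+q)/2}$ vertices $t$. An edge in the role of $zb$ therefore receives load $\lesssim n^{(3+q)/2}$.

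For an edge in the role of $az$, note that $W_{d(t,z)-1}(t)=A_t<2A'\leq\Delta/\Lambda^2$ by~\eqref{eq:nonadj}. Lemma~\ref{lem:sources} gives $\sum_t\sigma(t,z)\lesssim A'\Delta$, and Lemma~\ref{lem:gate}(iii) gives $\sum_s\sigma(s,a)\lesssim X\Delta$. By~\eqref{eq:Q2} and Lemma~\ref{lem:gate}(i), $\sigma(s,t)\gtrsim A'X/n^q$. This contribution is again $\lesssim n^q\Delta^2$. Together with~\eqref{eq:outer} and~\eqref{eq:compare}, this proves $\Gamma_n^{\rm unif}\lesssim n^{2-\delta}$.
\end{proof}

\subsection{An optimal choice of shortest paths}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:shortest}(i)]
We specify the inner edges for every pair, and complete them to a shortest path arbitrarily. By~\eqref{eq:outer} and~\eqref{eq:compare}, only the inner loads need to be bounded.

\emph{Case 1: one inner edge, and $X_s(A_t/n)^q\geq\Lambda^4$ for one of the two orderings of the pair.}
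Use the edge $av$, where $v=g(t)$ and $a$ is uniform in $Q_{s,t}$. Fix such an edge $av$, and let $D=D(v)$. By~\eqref{eq:Q1}, a pair in which $s$ has type $(X,A)$ chooses it with probability $\lesssim D^q/X$. Since $w_a<2D$ and $X<T\lesssim D$, Lemma~\ref{lem:sources} leaves $\lesssim XD$ choices for $s$. There are $\lesssim w_v^{1+q}$ choices for $t$. The load is therefore $\lesssim(Dw_v)^{1+q}\lesssim n^{1+q}$.

\emph{Case 2: all other pairs with one inner edge.}
Use any shortest path. The types of such a pair satisfy $X\lesssim(n/A')^q$ and $X'\lesssim(n/A)^q$. By Lemma~\ref{lem:gate}(iii), the number of pairs with these types that can use a given inner edge is
\[
\lesssim XA\cdot X'A'\lesssim n^{2q}(AA')^{1-q}\leq n^{2q}\Delta^{2-2q}.
\]

\emph{Case 3: two inner edges.}
Use $uz$ and $zv$, where $u=g(s)$, $v=g(t)$ and $z$ is uniform in $Q'_{s,t}$. Consider first a fixed edge in the role of $zv$. By~\eqref{eq:Q2} and $A_s\geq A_t=w_v$, each pair chooses it with probability $\lesssim n^q/w_v^{1+q}$. There are at most $n$ choices for $s$ and $\lesssim w_v^{1+q}$ for $t$, so the load is $\lesssim n^{1+q}$.

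Now fix an edge in the role of $uz$, and let $D=D(u)$. Let $A'$ be the power of two with $v\in\cC(A')$, so that $A'\leq D$ by~\eqref{eq:nonadj}. By Lemma~\ref{lem:balls}(ii), $z$ has $\lesssim D(A')^{-q}$ neighbors $v$ in this class. Each is the gateway of $\lesssim(A')^{1+q}$ vertices $t$, and each pair chooses $z$ with probability $\lesssim D^q/A'$. With $\lesssim w_u^{1+q}$ choices for $s$, the load is $\lesssim(Dw_u)^{1+q}\lesssim n^{1+q}$.

By~\eqref{eq:compare}, the three cases together give $\Gamma_n(0)\lesssim n^{2-2\delta}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:detour}}\label{sec:detour}

Let $\lambda=(\log n)/k$. By assumption, $(\log\log n)^2\ll\lambda\ll\log n$, so that the factors hidden in $\lesssim$ are $\me^{o(\lambda)}$. Fix a small $\varepsilon>0$.

\subsection{Lower bound}
Put $D=\me^{\varepsilon\lambda}$ and $H=\me^{2(1-\varepsilon)\lambda/(1-q)}$. Call an edge $ab$ \emph{light} if $w_aw_b\leq H$, and \emph{heavy} otherwise.

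Let $s\in\cC(D)$. Since $\log D\gg\log\Lambda$, implication~\eqref{eq:growth} shows that $W_{i+1}(s)\geq W_i(s)^{1/\sqrt q}$ unless $W_{i+1}(s)>\Delta/\Lambda^2$. So $s$ is within distance $O(\log k)$ of a vertex of weight above $\Delta/\Lambda^2$, and all such vertices are mutually adjacent. Thus w.h.p.\ all pairs in $\cC(D)$ are connected, and a routing with detour at most $k$ joins them by paths of length at most $L=k+C\log k$.

We next count paths that have only light edges. By~\eqref{eq:sums},
\[
\sum_{w_aw_b\leq H}\frac{w_a^2w_b^2}{n^2}\leq\frac Cn\sum_aw_a^2\Big(\frac{H}{w_a}\Big)^{1-q}\leq CH^{1-q}\log n .
\]
Group the internal vertices of a light path into consecutive pairs. A vertex that is left over has weight at most $H$, and contributes a factor at most $CH^{1-q}$. A path of length $\ell$ has at most $\ell/2$ groups. For fixed $s,t\in\cC(D)$, the expected number of light $s$--$t$ paths of length at most $L$ is therefore at most
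\[
L\,\frac{4D^2}{n}\big(CH^{1-q}\log n\big)^{L/2}=n^{-\varepsilon+o(1)}.
\]
By the Markov inequality, w.h.p.\ at least half of the pairs in $\cC(D)$ must send all their traffic through heavy edges. The expected number of heavy edges is at most
\[
\frac\kappa n\sum_aw_a\cdot Cn(H/w_a)^{-q}\leq CnH^{-q}\log n ,
\]
so w.h.p.\ there are $\lesssim nH^{-q}$ of them. By~\eqref{eq:class}, w.h.p.
\begin{equation}\label{eq:detlow}
\Gamma_n(k)\gtrsim\frac{n^2D^{-2-2q}}{nH^{-q}}\geq n\exp\Big(\Big(\frac{2q(1-\varepsilon)}{1-q}-4\varepsilon\Big)\lambda\Big).
\end{equation}

\subsection{Upper bound}
We route through a single class of moderate weight. That the length of such connections is governed by $D^{3-\tau}$, for vertices of degree $D$, is known from the study of truncated power laws~\cite{HK}. We also need the traffic to spread evenly.

Now put $D=\me^{(1+\varepsilon)\lambda/(1-q)}$ and $L=k-1$. Choose disjoint intervals $U_0,\dots,U_L\subseteq\cC(D)$, each of size $m=\lfloor|\cC(D)|/k\rfloor$.

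\begin{lemma}[Routing inside a class]\label{lem:layers}
W.h.p., one unit of traffic can be sent between every pair in $U_0\times U_L$ along paths of length $L$, with all loads at most $Cn/D^2$.
\end{lemma}

\begin{proof}
Let $p=1-\me^{-D^2/(\kappa n)}\geq cD^2/n$. By deleting edges independently, we obtain a subgraph in which the pairs between consecutive layers $U_j,U_{j+1}$ are present independently with probability exactly $p$. Let $b=mp$, so that $\log b=(1+\varepsilon+o(1))\lambda$. Since $b/k^2\gg\log n$, w.h.p.\ every vertex has between $(1-1/k)b$ and $(1+1/k)b$ neighbors in each adjacent layer.

For $z\in U_0$ and $y\in U_j$, let $f_j(z,y)$ count the paths from $z$ to $y$ with one vertex in each of $U_0,\dots,U_j$. Let $M_j=\max_{z,y}f_j(z,y)$. Reveal the edges layer by layer. If the degree bounds hold for the edges up to layer $j$, then $\sum_yf_j(z,y)\in[b^j/\me,\me b^j]$. Given these edges, $f_{j+1}(z,y)$ is a sum of independent variables in $[0,M_j]$, with mean between $b^{j+1}/(\me m)$ and $\me b^{j+1}/m$. By~\eqref{eq:chernoff}, w.h.p.\ for all $j,z,y$,
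\[
\frac{b^{j+1}}{2\me m}-\Lambda M_j\leq f_{j+1}(z,y)\leq\frac{2\me b^{j+1}}{m}+\Lambda M_j .
\]
As $M_0=1$ and $b\geq2\Lambda$, induction gives $M_j\leq\Lambda^j+4\me b^j/m$. Furthermore $b\gg\Lambda$ and $(b/\Lambda)^L=n^{1+\varepsilon+o(1)}\gg m$. The lower bound with $j=L-1$ thus yields $f_L(z,y)\geq b^L/(6m)$ for all $z$ and $y$.

Let each pair use these paths equally. An edge lies on at most $\me b^{L-1}$ of them in total, so its load is at most $6\me m/b=6\me/p$.
\end{proof}

Define gateways with the threshold $T=\Lambda^3D^q$. A gateway $u$ satisfies $w_uD\leq n$ and $mw_uD/n\geq cw_uD^{-q}/k\geq c\Lambda^2$. By Lemma~\ref{lem:balls}(i), it has $\gtrsim w_uD^{-q}$ neighbors in each of $U_0$ and $U_L$.

Pairs with $d(s,t)\leq r(s)+r(t)$ use any shortest path. Every other pair is ordered arbitrarily. It independently picks a uniform neighbor $z\in U_0$ of $g(s)$ and a uniform neighbor $z'\in U_L$ of $g(t)$, and follows the walk
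\[
s\rightsquigarrow g(s)\to z\rightsquigarrow z'\to g(t)\rightsquigarrow t .
\]
The first and last parts are shortest paths, and the middle part is drawn from Lemma~\ref{lem:layers}. The length is $r(s)+r(t)+L+2\leq d(s,t)+k$. Erasing loops turns the walk into a path without increasing any load.

By~\eqref{eq:outer}, outer edges receive load $\lesssim nT^{1+q}\lesssim nD^{2q}$. Let $\pi_s(z)$ be the probability that $s$ picks $z$. By Lemma~\ref{lem:gate}(ii), for a gateway $u$ adjacent to $z$,
\begin{equation}\label{eq:entry}
\sum_{s\colon g(s)=u}\pi_s(z)\lesssim D^q\min\{D,w_u\}^q\leq D^{2q}.
\end{equation}
So the steps $g(s)\to z$ put load $\lesssim nD^{2q}$ on any edge. We sum~\eqref{eq:entry} over the neighbors $u$ of $z$, using Lemma~\ref{lem:balls}(ii) for the powers of two $A\leq\Delta$. This gives
\[
\sum_s\pi_s(z)\lesssim\sum_A(DA^{-q}+1)D^q\min\{D,A\}^q\lesssim D^{1+q}.
\]
The same bounds hold at $U_L$. Each pair $(z,z')$ therefore exchanges traffic $\lesssim D^{2+2q}$, and by Lemma~\ref{lem:layers} the middle parts give load $\lesssim nD^{2q}$. Hence w.h.p.
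\[
\Gamma_n(k)\lesssim nD^{2q}=n\exp\Big(\frac{2q(1+\varepsilon)}{1-q}\lambda\Big).
\]
Since $\varepsilon$ is arbitrary, this and~\eqref{eq:detlow} prove Theorem~\ref{thm:detour}.\qed

\section{Balls and sources: proofs of Lemmas~\ref{lem:balls} and~\ref{lem:sources}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:balls}]
Part (iii) fails with probability at most $n^2\me^{-\Lambda/\kappa}$. In part (ii), the expected number of neighbors is at most $2\kappa w_sD^{-q}$. There are at most $n^2$ different classes, so (ii) follows from~\eqref{eq:chernoff}.

For (i), fix $s$. We generate the balls around $s$ from exponential thresholds, as in Sellke's construction of an epidemic~\cite{Sellke}. Let $h_{ab}=-\log(1-p_{ab})\in[w_aw_b/(\kappa n),\infty]$. Let $E_s=0$, and let $E_a$, $a\neq s$, be independent standard exponentials. Set $B_0=\{s\}$ and
\[
B_{i+1}=B_i\cup\Big\{a\notin B_i\colon E_a\leq\sum_{b\in B_i}h_{ab}\Big\}.
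\]
By the memoryless property, given $B_0,\dots,B_i$, the vertices $a\notin B_i$ join independently with probabilities $1-\prod_{b\in B_i\setminus B_{i-1}}(1-p_{ab})$, where $B_{-1}=\varnothing$. So $(B_i)_{i\geq0}$ has the law of $(B_i(s))_{i\geq0}$. Moreover, $B_{i+1}$ contains every $a\in\cC(D)$ with $E_a\leq w(B_i)D/(\kappa n)$.

For an interval $U$ and $y\in(0,1]$, the count $N_U(y)=|\{a\in U\colon E_a\leq y\}|$ has mean at least $|U|y/2$. Apply~\eqref{eq:chernoff} to all intervals and all $y=2^{-j}\geq1/n$. By monotonicity in $y$, with probability $1-o(1/n)$,
\[
N_U(y)\geq|U|y/8-\Lambda\qquad\text{for all $U$ and all $y\in(0,1]$},
\]
the bound being trivial for $y<2/n$. Taking $y=\min\{w(B_i)D/(\kappa n),1\}$ and a union bound over $s$ proves (i).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sources}]
Let $K=\Lambda^{2/(1-q)}$ and $D_j=KX^{q^{j-1}}$ for $j\geq1$, so that $D_{j+1}=\Lambda^2D_j^q$. Let $R\geq2$ be the smallest integer with $q^{R-1}\log n\leq1$. Then $R=O(\log\log n)$ and $D_R\leq\me K$. A path $a=z_0,z_1,\dots,z_\ell$ is \emph{admissible} if $\ell\leq R$ and $w_{z_j}\leq D_j$ for $1\leq j\leq\ell$. A vertex $s$ in the component of $z$ is \emph{close} to $z$ if $V_{d(s,z)}(s)\leq\me K$.

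Let $s$ occur in the sum~\eqref{eq:sources}, and let $a=z_0,\dots,z_i=s$ be a shortest path. We have $W_{i-1}(s)\leq X$, and iterating~\eqref{eq:growth} gives $V_{i-j}(s)\leq D_j$ for $2\leq j\leq i$. Since $z_j\in B_{i-j}(s)$, the path is admissible when $i\leq R$. When $i>R$, it consists of an admissible path of length $R$, followed by a shortest path from $z_R$ to a vertex close to $z_R$. The lemma therefore follows from the next three steps.

\emph{Step 1: w.h.p., for all $a$ and $X$, there are $\lesssim X(w_a+X^q)$ admissible paths.}
By rounding up, we may assume that $X\leq\Delta$ is a power of two. Fix $a$, $X$ and a length $1\leq\ell\leq R$, and let $N$ count the admissible paths of this length. We bound a high moment of $N$, following the method of Janson, Oleszkiewicz and Ruci\'nski~\cite{JOR}. Let $m=\lceil\log n\rceil$, and let $M$ be the maximum of $\expec[N\mid F\subseteq G]$ over all sets $F$ of at most $mR$ pairs. Conditioning on one path after another gives $\expec N^m\leq M^m$, so that $\prob(N>\me^3M)\leq n^{-3}$. It remains to prove that $M\lesssim X(w_a+X^q)$.

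Given $F$ and a candidate path, call position $j$ \emph{pinned} if $j=0$ or if $z_j$ is an endpoint of a pair in $F$. There are at most $(1+2mR)^R\lesssim1$ choices for the pinned positions and their vertices. Fix such a choice. We bound the probability of an edge between two pinned positions by $1$. All other pairs of the path lie outside $F$, and we sum over the unpinned vertices using~\eqref{eq:model} and~\eqref{eq:sums}. A run of unpinned positions between pinned positions $j$ and $j'\geq j+2$ contributes at most
\[
C^{j'-j}\,\frac{w_{z_j}D_{j'}}{n}\prod_{j<h<j'}D_h^{1-q}\leq(CK)^{j'-j}\,\frac{w_{z_j}X^{q^j}}{n},
\]
because the exponents of $X$ telescope. In the same way, a run after the last pinned position $j<\ell$ contributes at most $(CK)^{\ell-j}w_{z_j}X^{q^j}$. For $j\geq1$ we have
\[
w_{z_j}X^{q^j}\leq KX^{1+q}\leq Kn ,
\]
and $(CK^2)^R\lesssim1$. If only position $0$ is pinned, the total is $\lesssim w_aX$. Otherwise it is
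\[
\lesssim\max\{1,w_aX/n\}\,X^{1+q}\leq X^{1+q}+w_aX .
\]

\emph{Step 2: w.h.p.\ $\sigma(s,z)\leq2$ whenever $s$ is close to $z$.}
Run a breadth-first search from $s$ that only tests pairs consisting of the current vertex and an undiscovered vertex. This determines all balls around $s$ and a spanning tree of its component. All edges found are tree edges, and the untested pairs remain independent. Consider the largest ball of weight at most $\me K$, if there is one. The number of non-tree edges inside it is a sum of independent indicators with mean at most $\kappa(\me K)^2/n$. It is at least two with probability at most $CK^4/n^2$. By a union bound over $s$, w.h.p.\ all such balls contain at most one cycle. If $s$ is close to $z$, all shortest $s$--$z$ paths lie in such a ball, so there are at most two.

\emph{Step 3: w.h.p., for every $z$, there are $\lesssim1$ vertices close to $z$.}
We may assume that $w_z\leq\me K$, since otherwise there are none. Then $z$ has degree $\lesssim1$ by Lemma~\ref{lem:balls}(ii). Fix a breadth-first tree rooted at $z$. Let $Y_j$ be the set of vertices at depth $j$ that are close to $z$ or have a descendant that is. All weights are at least $1$, so $Y_j$ is empty for $j>\me K$.

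Let $y\in Y_j$, and let $s$ be a close vertex that equals $y$ or descends from it. The ball $B_{d(s,z)}(s)$ contains $B_j(y)$ and has at most $\me K$ vertices. Every vertex of $Y_j\cup\dots\cup Y_{2j}$ lies in $B_j(y)$ for some $y\in Y_j$. Hence
\[
|Y_j|+|Y_{j+1}|+\dots+|Y_{2j}|\leq\me K|Y_j| .
\]
Starting from $|Y_1|\lesssim1$ and doubling $j$ a total of $O(\log K)$ times gives $\sum_j|Y_j|\lesssim(\me K)^{O(\log K)}\lesssim1$.
\end{proof}

\end{document}
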